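\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Can}{C^{\mathrm{an}}}
\newcommand{\od}{\mathrm{o}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\Large Asymmetry classes of the Schr\"odinger operator on a finite interval,\\[3pt] from distributional to analytic potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\ Brown, Schmidt, Shipman and Wood proved that the Dirichlet spectrum and the spectral asymmetry function are independent coordinates on the real potentials in $L^2[0,1]$. We prove this for potentials in $W^{r,p}$, $1\le p\le\infty$, throughout the range $r\ge\max(-1,\frac1p-\frac32)$. Outside this range the asymmetry function is not continuous in the potential. The result also holds for measures, for every reflection-invariant Banach space between $W^{k+1,p}$ and $W^{k,p}$ ($k=0,1,\dots$), and for smooth and real-analytic potentials. In each Banach space the correspondence is bi-analytic. For complex potentials, every complex asymmetry function occurs with every self-adjoint Dirichlet spectrum, but uniqueness fails.
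}}

\vspace{3ex}
\noindent{\bf Key words:} Schr\"odinger operator; inverse spectral problem; asymmetry function; distributional potential; nonlinear smoothing

\vspace{1ex}
\noindent{\bf MSC:} 34A55, 34B24, 34L40
\vspace{2ex}
\hrule

\section{Introduction}

Let $c(x,\lambda)$ and $s(x,\lambda)$ solve $-u''+qu=\lambda u$ on $[0,1]$, with $c=s'=1$ and $c'=s=0$ at $x=0$. The roots $\mu_n$ of $s(1,\cdot)$ are the Dirichlet eigenvalues of $q$, and
\begin{equation}\label{aq}
 a(\lambda;q)=\tfrac12\big(c(1,\lambda)-s'(1,\lambda)\big)
\end{equation}
is its asymmetry function. The potentials that share this function form an asymmetry class. Shipman \cite{Sh} showed that two potentials are in the same class exactly when their Dirichlet-to-Neumann maps commute. Brown, Schmidt, Shipman and Wood \cite{BSSW} determined the classes for real $q\in L^2$. In view of the Paley--Wiener theorem, their main result says that the asymmetry functions are precisely the functions
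\begin{equation}\label{aphi}
 \frac1{2\sqrt\lambda}\int_0^1\varphi(x)\sin\big(\sqrt\lambda\,(1-2x)\big)\,dx
\end{equation}
with real $\varphi\in L^2$, and that each asymmetry class meets each Dirichlet isospectral set in exactly one point. They also proved that the resulting coordinates are bi-analytic. Their proof combines the theory of P\"oschel and Trubowitz \cite{PT} with a sampling theorem in a de Branges space.

Eigenvalues and norming constants have been characterized in several other classes: for $W^{k,1}$ by Levitan and Gasymov \cite{LG}, for measures by Zhikov \cite{Zh}, for $L^p$ with $p<\infty$ by Chelkak \cite{Ch}, and for $W^{r,2}$ with $r\ge-1$ by Hryniv and Mykytyuk \cite{HM,HM4} and Savchuk and Shkalikov \cite{SS}. Analyticity and uniform stability in the last scale are proved in \cite{Hr,SS}. Zhao, Qi and Chen \cite{ZQC} recently showed that each isospectral set of measures has exactly one symmetric member, which corresponds to $a=0$. Makin \cite{Mak} realized every function (\ref{aphi}) with complex $\varphi\in L^2$ by a complex potential, using a Dirichlet spectrum chosen to suit $\varphi$.

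Our main result is Theorem~\ref{thm:main} in section~\ref{sec:bij}. It extends the theorem of \cite{BSSW} to $q\in W^{r,p}$ whenever
\begin{equation}\label{range}
 1\le p\le\infty,\qquad r\ge\max\big(-1,\tfrac1p-\tfrac32\big),
\end{equation}
and to many other classes, among them measures, $C^k$, $BV$, $BMO$, Orlicz spaces, and the smooth and real-analytic functions. For classes of functions or measures, the asymmetry functions are exactly those in (\ref{aphi}) with $\varphi$ in the same class as $q$. No compatibility conditions link them to the spectrum, however smooth the class. Theorem~\ref{thm:analytic} gives bi-analyticity and uniform stability. Section~\ref{sec:limits} shows that (\ref{range}) is optimal and treats complex potentials.

We use no sampling theorem. Instead, we encode the spectrum and the asymmetry function as the odd and even parts of one function on $[0,1]$, and show that this function differs from a primitive of $q$ by a more regular term. The idea that spectral data determine the potential linearly up to a smoother error is present in Simon's work on the $A$-amplitude \cite{Si} and in \cite{HM4,SS}. Multilinear integrals like ours are familiar from the theory of transformation operators; see \cite{Mar,HM4}.

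\smallskip
To include distributions, write $q=\sigma'$ with $\sigma\in L^2$. Following Savchuk and Shkalikov (see \cite{HM}), read the equation as the system
\begin{equation}\label{system}
 u'=\sigma u+u^{[1]},\qquad (u^{[1]})'=-\sigma u^{[1]}-(\sigma^2+\lambda)u .
\end{equation}
Define $c$, $s$ and $a(\lambda;\sigma)$ as above, with $u^{[1]}$ in place of $u'$. If $\sigma\in BV$, that is, if $q$ is a finite measure on $(0,1)$, then comparison of initial values gives
\[
 a(\lambda;\sigma)=a(\lambda;q)+\tfrac12\big(\sigma(0)+\sigma(1)\big)s(1,\lambda),
\]
where endpoint values are one-sided limits. Call $\sigma$ \emph{balanced} if $\sigma(0)+\sigma(1)=0$. Thus (\ref{aq}) is the asymmetry function of the balanced primitive $\sigma_q$ of $q$. For rougher $q$ the primitive is part of the data, so we state the results in terms of $\sigma$.

Function spaces are over $[0,1]$ and complex, $X_\RR$ is the set of real elements of $X$, and inclusions of Banach spaces are continuous. We write $\|f\|_{k,p}=\sum_{j\le k}\|f^{(j)}\|_p$. For non-integer $r>0$, $W^{r,p}$ is the Slobodeckij space, or the H\"older space if $p=\infty$. For $r<0$ it consists of the derivatives of elements of $W^{r+1,p}$. The space $\Can$ consists of the functions analytic in a neighborhood of $[0,1]$.

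A Banach space $X$ that is invariant under conjugation and under $x\mapsto1-x$ is called \emph{admissible} if it is of one of the following types, where $1\le p\le\infty$.
\begin{itemize}
\item[(A)] $C^0\subset X\subset L^2$.
\item[(B)] $X$ is an interpolation space between $L^p$ and $W^{1,p}$, and $W^{1,t}\subset X\subset L^{2t}$ for some $t\in[1,\infty)$. If $p=\infty$, we also require $X\subset C^0$.
\item[(C)] $W^{k+1,p}\subset X\subset W^{k,p}$ for some integer $k\ge1$.
\end{itemize}
The space $BV=(L^1,W^{1,1})_{1,\infty}$ is of type (B) with $t=1$. Under (\ref{range}), the space $W^{\theta,p}$ of primitives, $\theta=r+1$, is admissible. It is of type (A) if $\theta=0$ and of type (C) if $\theta\ge1$. If $0<\theta<1$, it equals $(L^p,W^{1,p})_{\theta,p}$ \cite[Ch.~6]{DL}, and the Sobolev embeddings give (B), with $t=1$ if $\theta<1/p$ and with any $t>1/(1-\theta)$ otherwise.

\section{Basic properties of the spectral functions}

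A dot denotes $\partial/\partial\lambda$, and $\lambda=\omega^2$. Adding a constant $h$ to $\sigma$ leaves $s$ unchanged and replaces $c$ and $s^{[1]}$ by $c+hs$ and $s^{[1]}-hs$. Hence
\begin{equation}\label{shift}
 a(\lambda;\sigma+h)=a(\lambda;\sigma)+h\,s(1,\lambda).
\end{equation}
From (\ref{system}) we have $cs^{[1]}-sc^{[1]}=1$ and $(s^{[1]}\dot s-s\dot s^{[1]})'=s^2$. So at every root $\mu$ of $s(1,\cdot)$,
\begin{equation}\label{atmu}
 2a(\mu;\sigma)=s^{[1]}(1,\mu)^{-1}-s^{[1]}(1,\mu),\qquad
 \int_0^1s(x,\mu)^2dx=\dot s(1,\mu)\,s^{[1]}(1,\mu).
\end{equation}

For $f\in L^2$, put $\hat f(\omega)=\int f(x)e^{i\omega(2x-1)}dx$ and
\[
 a_f(\omega^2)=\int_0^1f(x)\cos\omega(2x-1)\,dx,\qquad
 s_f(\omega^2)=\frac{\sin\omega}{\omega}+\int_0^1f(x)\frac{\sin\omega(2x-1)}{\omega}\,dx .
\]
The function $s_f$ determines, and is determined by, the odd part $f_\od(x)=\frac12(f(x)-f(1-x))$. The same holds for $a_f$ and the even part. Define
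\[
 \Omega=\{f\in L^2_\RR:\ \text{all roots of $s_f$ are real and simple}\}.
\]
Membership in $\Omega$ places no restriction on the even part of a real function.

\begin{lemma}\label{lem:roots}
Let $f\in\Omega$, and let $\mu_1<\mu_2<\cdots$ be the roots of $s_f$.
\begin{itemize}
\item[(a)] We have $(-1)^n\dot s_f(\mu_n)>0$. The sequences $\sqrt{\mu_n}-\pi n$ and $2\pi^2n^2|\dot s_f(\mu_n)|-1$ are in $\ell^2$, and so is $a_g(\mu_n)$ for every $g\in L^2$.
\item[(b)] An entire function $\phi$ that vanishes at every $\mu_n$ and satisfies $\phi(\omega^2)=O(e^{|\Im\omega|})$ is a constant multiple of $s_f$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\omega s_f(\omega^2)=\sin\omega+o(e^{|\Im\omega|})$, Rouch\'e's theorem gives $\omega_n:=\sqrt{\mu_n}=\pi n+o(1)$. Also $s_f>0$ near $-\infty$, which gives the signs. By the Plancherel--P\'olya inequality, $\hat g(\pm\omega_n)\in\ell^2$ for every $g\in L^2$. Thus $a_g(\mu_n)$ is in $\ell^2$, and so are
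\[
 \sin\omega_n=-\int_0^1f\sin\omega_n(2x-1)\,dx,\qquad
 2\mu_n\dot s_f(\mu_n)-\cos\omega_n=\int_0^1(2x-1)f\cos\omega_n(2x-1)\,dx .
\]
This proves (a). In (b), the entire function $\phi/s_f$ is $O(|\lambda|^{1/2})$ on the circles $|\lambda|=\pi^2(n+\frac12)^2$ for large $n$, so it is constant.
\end{proof}

We now introduce the integrals that connect $\sigma$ with such an $f$. Let $\Delta_n=\{0<x_1<\dots<x_n<1\}$, and put $x_0=0$, $x_{n+1}=1$. For a word $\eps=(\eps_0,\dots,\eps_n)\in\{0,1\}^{n+1}$, set
\[
 \ell_\eps=\sum_{j=0}^n\eps_j(x_{j+1}-x_j)\in[0,1].
\]
Let $\nu_\eps(g_1,\dots,g_n)$ be the image under $\ell_\eps$ of the measure $\prod_jg_j(x_j)\,dx_j$ on $\Delta_n$. Call $j\in\{1,\dots,n\}$ a \emph{turn} if $\eps_{j-1}\ne\eps_j$. At a turn, $\partial\ell_\eps/\partial x_j=\eps_{j-1}-\eps_j=\pm1$. Fixing the other variables then shows that $\nu_\eps$ has a density $T_\eps(g_1,\dots,g_n)$, which is a superposition of truncated translates or reflections of $g_j$. By Minkowski's inequality,
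\begin{equation}\label{Tp}
 \|T_\eps(g_1,\dots,g_n)\|_p\le\|g_j\|_p\int_{\Delta_{n-1}}\prod_{i\ne j}|g_i|
 \le\|g_j\|_p\frac{\|\rho\|_1^{n-1}}{(n-1)!}\qquad\text{if $|g_i|\le\rho$ for $i\neq j$.}
\end{equation}
For the two constant words, $\nu_\eps$ is a point mass at $0$ or $1$, and we set $T_\eps=0$.

Let $J$ denote integration from $0$, so that $J^m\nu(x)=\int_{[0,x]}\frac{(x-y)^{m-1}}{(m-1)!}\,d\nu(y)$ for $m\ge1$. For $S\subset\{1,\dots,n\}$, put
\[
 \gamma_{\eps,S}=\beta_{\eps_0\eps_n}\prod_{j\in S}(-1)^{\eps_j},\qquad
 \beta_{10}=1,\quad\beta_{11}=\tfrac12,\quad\beta_{00}=-\tfrac12,\quad\beta_{01}=0,
\]
if every $j\notin S$ is a turn, and put $\gamma_{\eps,S}=0$ otherwise. Given two functions $v$ and $g$, let $\nu_{\eps,S}$ be $\nu_\eps$ evaluated with $g$ in the positions $j\in S$ and $v$ in the others.

\begin{proposition}\label{prop:F}
For each $\sigma\in L^2$ there is a unique $F(\sigma)\in L^2$ such that
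\[
 a(\cdot\,;\sigma)=a_{F(\sigma)},\qquad s(1,\cdot)=s_{F(\sigma)}.
\]
With $(v,g)=(\sigma,-\sigma^2)$, it is given on $(0,1)$ by
\begin{equation}\label{series}
 F(\sigma)=\sum_{n\ge1}\sum_{\eps,S}\gamma_{\eps,S}\,J^{|S|}\nu_{\eps,S}.
\end{equation}
If $\sigma=\sigma_q$ with $q\in L^1$, then (\ref{series}) also holds with $(v,g)=(0,q)$. Moreover, uniformly for $x\in[0,1]$ and for $\sigma$ in bounded subsets of $L^2$,
\begin{gather}
 |s^{[1]}(x,\omega^2)|+(1+|\omega|)\,|s(x,\omega^2)|\le Ce^{x|\Im\omega|},\label{growth}\\
 \int_\RR\Big(|\omega s(x,\omega^2)-\sin\omega x|^2+|s^{[1]}(x,\omega^2)-\cos\omega x|^2\Big)d\omega\le C.\label{square}
\end{gather}
\end{proposition}

\begin{proof}
The matrix $Y=\left(\begin{smallmatrix}c&\omega s\\ c^{[1]}/\omega&s^{[1]}\end{smallmatrix}\right)$ satisfies
\[
 Y'=\left[\omega\begin{pmatrix}0&1\\-1&0\end{pmatrix}+v\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\frac g\omega\begin{pmatrix}0&0\\1&0\end{pmatrix}\right]Y,\qquad Y(0)=I,
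\]
with $(v,g)=(\sigma,-\sigma^2)$. The matrix built in the same way from the classical solutions and their ordinary derivatives satisfies this equation with $(v,g)=(0,q)$. Gronwall's inequality gives $\|Y(x)\|\le Ce^{x|\Im\omega|}$ for $|\omega|\ge1$. Together with Gronwall's inequality for (\ref{system}) when $|\omega|\le1$, this gives (\ref{growth}).

Use the basis $e_1=(1,i)^t$, $e_0=(1,-i)^t$. The three terms in brackets send $e_\alpha$ to $i\omega(2\alpha-1)e_\alpha$, to $ve_{1-\alpha}$, and to $g\,(e_0-e_1)/(-2i\omega)$. If $Y(1)e_\alpha=y_{\alpha0}e_0+y_{\alpha1}e_1$, then $a+i\omega s(1,\omega^2)=y_{10}+\frac12(y_{11}-y_{00})$. Iterating Duhamel's formula about the first term therefore yields
\begin{equation}\label{dyson}
 a(\omega^2)+i\big(\omega s(1,\omega^2)-\sin\omega\big)=\sum_{n\ge1}\sum_{\eps,S}\gamma_{\eps,S}\,(-2i\omega)^{-|S|}\,\hat\nu_{\eps,S}(\omega).
\end{equation}
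There are $2^{2n+1}$ terms of order $n$, and each measure has total variation at most $\|\,|v|+|g|\,\|_1^n/n!$. So the series (\ref{series}) converges in $L^1((0,\infty),e^{-2x}dx)$. For $\Im\omega\ge1$, the transform of $J^m\nu$ over $(0,\infty)$ is $(-2i\omega)^{-m}\hat\nu$, so the transform of the sum is (\ref{dyson}). The left side of (\ref{dyson}) is entire and $O(e^{|\Im\omega|})$. By the Paley--Wiener--Schwartz theorem and uniqueness of the Laplace transform, the sum vanishes for $x>1$.

On $(0,1)$, the terms with $S\ne\emptyset$ converge uniformly, and those with $S=\emptyset$ converge in $L^2$ by (\ref{Tp}). Thus $F(\sigma)\in L^2$. The even and odd parts of (\ref{dyson}) in $\omega$ are the two asserted identities.

For real $\omega$ the free propagator is a rotation. Replacing $\sigma$ by $\sigma1_{[0,x]}$ therefore reduces (\ref{square}) to an $L^2$ bound, over $|\omega|\ge1$, for the difference between $Y(1)$ and its free value. The entries of this difference are series of the form (\ref{dyson}). The terms with $S\neq\emptyset$ sum to $O(1/|\omega|)$, and the others are controlled by (\ref{Tp}) and Plancherel's theorem.
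\end{proof}

Integration by parts shows that $s_f(\omega^2)$ is the transform of the even function $1-2Jf_\od$ on $[0,1]$. So (\ref{shift}) can be written as
\begin{equation}\label{Fshift}
 F(\sigma+h)=F(\sigma)+h\big(1-2J[F(\sigma)_\od]\big).
\end{equation}

\section{A regularity theorem}

The aim of this section is Theorem~\ref{thm:reg}, which says that $\sigma$ and $F(\sigma)$ belong to the same admissible spaces. Throughout, $\sigma$ may be complex and $1\le p\le\infty$.

For $0\le\delta\le1$, let $U_\delta$ be the closed $\delta$-neighborhood of $[0,1]$ in $\CC$. Let $H_\delta$ be the space of continuous functions on $U_\delta$ that are holomorphic in its interior, with the supremum norm $|\cdot|_\delta$. In particular $H_0=C^0$.

\begin{lemma}\label{lem:T}
Write $T=T_\eps(g_1,\dots,g_n)$. The constants below do not depend on $n$ or $\eps$.
\begin{itemize}
\item[(a)] Let $n\ge2$, let every index be a turn, fix any $j$, and suppose that $|g_i|\le\rho$ for $i\ne j$. Then
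\[
 \|T\|_{1,p}\le C\|g_j\|_{1,p}\frac{\|\rho\|_p^{n-1}}{(n-2)!},\qquad
 \|T\|_\infty\le\|g_j\|_2\frac{\|\rho\|_2^{n-1}}{(n-2)!},
\]
and $T$ is continuous if $g_j,\rho\in L^2$.
\item[(b)] For every word and every integer $k\ge0$, $\|T\|_{k,p}\le C_k\prod_i\|g_i\|_{k,p}$.
\item[(c)] If all $g_i\in H_\delta$, then $T\in H_\delta$ and $|T|_\delta\le2^{n-1}\prod_i|g_i|_\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j$ be a turn, and let $\chi\in C_c^\infty(0,1)$. Then $\chi'(\ell_\eps)=(\eps_{j-1}-\eps_j)\,\partial_{x_j}[\chi(\ell_\eps)]$. Integrating by parts over $x_j\in(x_{j-1},x_{j+1})$ gives, on $(0,1)$,
\begin{equation}\label{deriv}
 (\eps_{j-1}-\eps_j)\,T'=T_\eps(\dots,g_j',\dots)+T_{\eps^{(j-1)}}(\dots,g_{j-1}g_j,\dots)-T_{\eps^{(j)}}(\dots,g_jg_{j+1},\dots).
\end{equation}
Here $\eps^{(i)}$ is $\eps$ with $\eps_i$ deleted, and the last two terms have $n-1$ arguments. For $j=1$ the second term means $g_1(0)T_{\eps^{(0)}}(g_2,\dots,g_n)$. For $j=n$ the third means $g_n(1)T_{\eps^{(n)}}(g_1,\dots,g_{n-1})$. Constant words, including those of length one, contribute zero because $\chi(0)=\chi(1)=0$.

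(a) Apply (\ref{Tp}) to $T$ and to each term of (\ref{deriv}), using $\|g_j\|_\infty\le\|g_j\|_{1,p}$. This gives the first bound. For the second, fix all variables except $x_j$ and one other variable $x_i$. The density produced by these two is at most $\|g_j\|_2\|g_i\|_2$ by the Cauchy--Schwarz inequality, and we integrate the remaining variables over $\Delta_{n-2}$. Continuity follows from the two bounds by approximating $g_j$ by smooth functions.

(b) The case $k=0$ follows from the first inequality in (\ref{Tp}). The inductive step follows from (\ref{deriv}) and the inequality $\|g_ig_j\|_{k-1,p}\le C\|g_i\|_{k,p}\|g_j\|_{k,p}$, where $C$ depends only on $k$.

(c) Suppose that $\eps$ has $m_1\ge1$ ones and $m_0\ge1$ zeros. On the slice $\ell_\eps=x$, write $x_{j+1}-x_j=x\xi_j$ if $\eps_j=1$, and $x_{j+1}-x_j=(1-x)\xi_j$ if $\eps_j=0$. Then $\xi$ ranges over a product $\Sigma$ of two standard simplices, which is independent of $x$ and has volume at most $1$. Moreover $x_i=x\alpha_i+(1-x)\alpha_i'$, where $\alpha_i,\alpha_i'\in[0,1]$ depend only on $\xi$. Thus
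\[
 T(x)=x^{m_1-1}(1-x)^{m_0-1}\int_\Sigma\prod_ig_i\big(x\alpha_i+(1-x)\alpha_i'\big)\,d\xi .
\]
Each map $x\mapsto x\alpha_i+(1-x)\alpha_i'$ is $1$-Lipschitz and takes $[0,1]$ into itself, so it takes $U_\delta$ into itself. Finally, $|x|,|1-x|\le2$ on $U_\delta$, and $m_0+m_1=n+1$.
\end{proof}

We call a map between Banach spaces \emph{entire} if it is a sum of continuous polynomials that converges uniformly on bounded sets. Such a map is holomorphic and bounded on bounded sets. Let $\B_p$ be the Banach algebra of operators that are bounded on both $L^p$ and $W^{1,p}$, with the larger of the two norms. It acts continuously on every interpolation space between them. Put
\[
 R(\sigma)=F(\sigma)-\sigma,\qquad \Psi(q)=R(\sigma_q)'.
\]

\begin{lemma}\label{lem:R}
The map $R$ has the following properties.
\begin{itemize}
\item[(a)] $R(\sigma)=D_\sigma\sigma+E(\sigma)$, where $\sigma\mapsto D_\sigma$ is entire from $L^p$ to $\B_p$, and $E$ is entire from $L^{2p}$ to $W^{1,p}$. If $\sigma$ is a polynomial, then $D_\sigma$ is bounded from $L^p$ to $W^{1,p}$.
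\item[(b)] $R$ is entire from $W^{k,p}$ to $W^{k+1,p}$ for every integer $k\ge1$.
\item[(c)] $R$ is entire from $L^2$ to $C^0$, and $R(\sigma)$ vanishes at $0$ and $1$.
\item[(d)] The maps $q\mapsto\Psi(q)$ and $q\mapsto\Psi(q)'$ are entire from $H_\delta$ to $H_\delta$, with bounds on balls that are independent of $\delta\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
In (\ref{series}), the word $(1,\dots,1)$ contributes nothing on $(0,1)$. The word $(0,\dots,0)$ contributes the monomial
\[
 M_n(g)=-\frac{(\int_0^1g)^n}{2\,n!}\,\frac{x^{n-1}}{(n-1)!}.
\]
The sum of these monomials converges, uniformly for bounded $\|g\|_1$, in every norm considered here.

(a) Take $(v,g)=(\sigma,-\sigma^2)$. The terms with $n=1$ and $S=\emptyset$ give $\sigma$. The other terms with $S=\emptyset$ give $D_\sigma\sigma$, where
\[
 D_\sigma\tau=\sum_{n\ge2}\sum_\eps\gamma_{\eps,\emptyset}\,T_\eps(\tau,\sigma,\dots,\sigma).
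\]
Only the two alternating words occur for each $n$. The series converges in $\B_p$ by (\ref{Tp}) and Lemma~\ref{lem:T}(a) with $j=1$. If $\sigma$ is a polynomial, use that lemma with $j=2$ and $\rho=|\sigma|+|\tau|$, where $\|\tau\|_p\le1$.

Let $E(\sigma)$ be the sum of the terms with $S\ne\emptyset$. Apart from the monomials, each has the form $\gamma_{\eps,S}J^mT_\eps$ with $m\ge1$. By (\ref{Tp}), its norm in $W^{1,p}$ is at most $2\|\,|\sigma|+|\sigma|^2\|_p^n/(n-1)!$.

(b) Take $(v,g)=(0,q)$, so that only $S=\{1,\dots,n\}$ occurs. The terms with $n=1$ add up to $Jq-\frac12\int_0^1q=\sigma_q$ on $(0,1)$, and to zero for $x>1$. Hence
\begin{equation}\label{Rq}
 R(\sigma_q)=\sum_{n\ge2}\Big(M_n(q)+\sum_\eps\gamma_{\eps,\{1,\dots,n\}}\,J^nT_\eps(q,\dots,q)\Big).
\end{equation}
For $n\ge2$, the operator $J^n$ is bounded from $W^{k-1,p}$ to $W^{k+1,p}$, with norm at most $C_k/(n-k-1)!$ when $n>k$. By Lemma~\ref{lem:T}(b), the series (\ref{Rq}) is entire between these spaces. A general $\sigma\in W^{k,p}$ equals $\sigma_q+h$ with $h=\frac12(\sigma(0)+\sigma(1))$, and (\ref{Fshift}) gives
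\begin{equation}\label{Rshift}
 R(\sigma)=R(\sigma_q)-2h\,J[F(\sigma_q)_\od].
\end{equation}
This proves (b).

(c) The first assertion follows from the second bound in Lemma~\ref{lem:T}(a), and from part (a) for $E$ with $p=1$. By density, it suffices to prove the second assertion for $\sigma\in W^{1,1}$. The transform of $R(\sigma_q)$ consists of the terms of (\ref{dyson}) with $|S|=n\ge2$, so it is $O(\omega^{-2})$ on $\RR$. On the other hand, every $f\in W^{1,1}$ satisfies $2i\omega\hat f(\omega)=f(1)e^{i\omega}-f(0)e^{-i\omega}+o(1)$. So $R(\sigma_q)$ vanishes at both endpoints. The last term of (\ref{Rshift}) does too.

(d) Differentiate (\ref{Rq}) once and twice. Then use Lemma~\ref{lem:T}(c) and $|J^mf|_\delta\le2^m|f|_\delta/m!$.
\end{proof}

\begin{theorem}\label{thm:reg}
Let $X$ be admissible.
\begin{itemize}
\item[(i)] $F$ is entire from $X$ to $X$.
\item[(ii)] If $\sigma\in L^2$ and $F(\sigma)\in X$, then $\sigma\in X$.
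\item[(iii)] If $\sigma_j\to\sigma$ in $L^2$ and $F(\sigma_j)\to F(\sigma)$ in $X$, then $\sigma_j\to\sigma$ in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that (i)--(iii) hold for a space $X_0$, and that $R$ is entire from $X_0$ to $X_1$. Since $\sigma=F(\sigma)-R(\sigma)$, they then hold for every $X$ with $X_1\subset X\subset X_0$. They hold for $L^2$, so Lemma~\ref{lem:R}(c) settles type (A).

Let $X$ be of type (B). Assertion (i) follows from Lemma~\ref{lem:R}(a). Put $X_0=L^{\max(p,2t)}$ if $p<\infty$, and $X_0=C^0$ if $p=\infty$. This space contains $X$ and is of type (A). So $\sigma\in X_0$ in (ii), and $\sigma_j\to\sigma$ in $X_0$ in (iii). Polynomials are dense in $X_0$, so there is a polynomial $\sigma_*$ with $\|D_\sigma-D_{\sigma_*}\|_{\B_p}<\frac12$. Then $I+D_\sigma-D_{\sigma_*}$ is invertible in $\B_p$, and
\begin{equation}\label{solve}
 \sigma=(I+D_\sigma-D_{\sigma_*})^{-1}\big(F(\sigma)-E(\sigma)-D_{\sigma_*}\sigma\big).
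\end{equation}
Here $E(\sigma)\in W^{1,t}\subset X$ and $D_{\sigma_*}\sigma\in W^{1,p}\subset X$, which proves (ii). For large $j$, the same formula holds for $\sigma_j$ with the same $\sigma_*$. The operators converge in $\B_p$, and the vectors they act on converge in $X$. This proves (iii).

In particular, (i)--(iii) hold for $W^{1,1}$. By the first paragraph and Lemma~\ref{lem:R}(b), they hold for $W^{1,p}$, which lies between $W^{2,1}$ and $W^{1,1}$. In the same way they pass from $W^{k,p}$ to every space between $W^{k+1,p}$ and $W^{k,p}$. Induction on $k$ settles type (C).
\end{proof}

\section{Asymmetry classes}

We first solve the inverse problem in the largest class, $\sigma\in L^2_\RR$. Theorem~\ref{thm:reg} then carries both bijectivity and analyticity to the smaller classes.

\subsection{The bijection}\label{sec:bij}

For real $\sigma$ the Dirichlet problem is self-adjoint, and by (\ref{atmu}) the roots $\mu_n$ of $s(1,\cdot)$ are simple. So $F(L^2_\RR)\subset\Omega$. Let $l_n^2=\int_0^1s(x,\mu_n)^2dx$, with $l_n>0$. We use the following theorem of Hryniv and Mykytyuk \cite[\S5]{HM}.

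\begin{quote}\itshape
The map $q\mapsto((\mu_n),(l_n))$ is a bijection from the real potentials in $W^{-1,2}$ onto the pairs of sequences such that $(\mu_n)$ is real and strictly increasing, $l_n>0$, and both $\sqrt{\mu_n}-\pi n$ and $2\pi^2n^2l_n^2-1$ are in $\ell^2$.
\end{quote}
It is stated there for $\mu_1>0$ and in terms of $2\mu_nl_n^2$. The form above follows by adding a constant to $q$, which translates the $\mu_n$ and leaves the $l_n$ unchanged.

\begin{proposition}\label{prop:base}
The map $F:L^2_\RR\to\Omega$ is a bijection.
\end{proposition}

\begin{proof}
Let $f\in\Omega$, and let $\mu_n$ be the roots of $s_f$. By Lemma~\ref{lem:roots}(b) and the asymptotics on the real axis, a real $\sigma$ has spectrum $(\mu_n)$ if and only if $s(1,\cdot)=s_f$. For such a $\sigma$, write $s^{[1]}(1,\mu_n)=(-1)^ne^{\kappa_n}$, as in \cite{PT,BSSW}. Then (\ref{atmu}) reads
\[
 a(\mu_n;\sigma)=(-1)^{n+1}\sinh\kappa_n,\qquad l_n^2=|\dot s_f(\mu_n)|\,e^{\kappa_n}.
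\]
The conditions $a(\mu_n;\sigma)=a_f(\mu_n)$ thus prescribe the sequence $(l_n)$. By Lemma~\ref{lem:roots}(a), we have $(\kappa_n)\in\ell^2$, and the resulting data satisfy the conditions of the quoted theorem. So exactly one real $q\in W^{-1,2}$ has spectrum $(\mu_n)$ and these values $a(\mu_n;\sigma)$, which do not depend on the primitive. If $\sigma$ is a real primitive of $q$, then $a(\cdot\,;\sigma)-a_f$ is a real multiple of $s_f$ by Lemma~\ref{lem:roots}(b). By (\ref{shift}), this multiple vanishes for exactly one primitive.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be an admissible space, or $C^\infty$, or $\Can$; for example, $X=W^{r+1,p}$ with $r,p$ as in (\ref{range}). Then $F$ maps $X_\RR$ bijectively onto $X\cap\Omega$. Consequently:
\begin{itemize}
\item[(a)] As $\sigma$ ranges over $X_\RR$, the asymmetry functions fill the linear space $\{a_f:f\in X_\RR\}$, and the Dirichlet spectra are the root sequences of the functions $s_f$ with $f\in X\cap\Omega$. Any one of these asymmetry functions, together with any one of these spectra, belongs to exactly one $\sigma\in X_\RR$.
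\item[(b)] Suppose that $X\subset BV$, and let $Q=\{\sigma':\sigma\in X_\RR\}$. The functions $a(\cdot\,;q)$ with $q\in Q$ are exactly the functions (\ref{aphi}) with $\varphi\in Q$. Each asymmetry class in $Q$ meets each Dirichlet isospectral set in $Q$ in exactly one potential.
\end{itemize}
\end{theorem}

\begin{proof}
For admissible $X$, bijectivity follows from Proposition~\ref{prop:base} and Theorem~\ref{thm:reg}(i),(ii). For $C^\infty$, intersect the spaces $W^{k,2}$. For $\Can$, use Proposition~\ref{prop:an} below in place of Theorem~\ref{thm:reg}; its proof relies only on the admissible case.

Since $X$ is reflection invariant, $X\cap\Omega$ is the product of the set of its odd elements and the space of all even elements of $X_\RR$. The first factor encodes the spectrum and the second encodes the asymmetry function. This gives (a).

For (b), Lemma~\ref{lem:R}(c) shows that $\sigma$ is balanced if and only if $f=F(\sigma)$ is balanced, and this is a condition on the even part of $f$ alone. For balanced $f$, integration by parts turns $a_f$ into (\ref{aphi}) with $\varphi=f'$.
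\end{proof}

The main theorem of \cite{BSSW} is part (b) with $X=W^{1,2}$. The choices $X=W^{1,1}$, $W^{1,\infty}$ and $BV$ give integrable potentials, bounded potentials and measures.

\subsection{Analyticity and stability}

\begin{theorem}\label{thm:analytic}
If $X$ is admissible, then $X\cap\Omega$ is open in $X_\RR$, and $F:X_\RR\to X\cap\Omega$ is bi-analytic. If $X$ is of type (C), then $F^{-1}$ is Lipschitz in the norm of $X$ on every bounded set $K\subset X\cap\Omega$ on which the gaps $\mu_{n+1}-\mu_n$ have a common positive lower bound.
\end{theorem}

The derivative of $F$ needs to be inverted only in $L^2$.

\begin{lemma}\label{lem:dF}
For $\sigma\in L^2_\RR$, the derivative $dF(\sigma)$ is invertible on $L^2$.
\end{lemma}

\begin{proof}
The operator $dR(\sigma)$ is bounded from $L^2$ to $C^0$. It therefore takes weakly null sequences to bounded, pointwise null sequences, and so it is compact on $L^2$. It remains to show that $dF(\sigma)\tau=0$ implies $\tau=0$.

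Write $\partial_\tau$ for the derivative in the direction $\tau$ at fixed $\lambda$. The hypothesis says that $\partial_\tau s=0$ and $\partial_\tau c=\partial_\tau s^{[1]}$ at $x=1$. Differentiating $cs^{[1]}-sc^{[1]}=1$ gives $(c+s^{[1]})\,\partial_\tau s^{[1]}=0$ at $(1,\mu_n)$. There $c$ and $s^{[1]}$ are real with product $1$, so $\partial_\tau s^{[1]}(1,\mu_n)=0$. By (\ref{growth}) and Cauchy's estimate, Lemma~\ref{lem:roots}(b) applies, and $\partial_\tau s^{[1]}(1,\cdot)=h\,s(1,\cdot)$ for a constant $h$.

Put $\zeta=\tau+h$. By the remark preceding (\ref{shift}), $\partial_\zeta s=\partial_\zeta s^{[1]}=0$ at $x=1$. From (\ref{system}),
\[
 \big(s^{[1]}\partial_\zeta s-s\,\partial_\zeta s^{[1]}\big)'=2\zeta\,s\,(s^{[1]}+\sigma s),
\]
so the right side has integral zero for every $\lambda$. By (\ref{growth}) and (\ref{square}), the odd entire function $\omega\mapsto2\omega s(s^{[1]}+\sigma s)-\sin2\omega x$ has type at most $2x$, and its norm in $L^2(\RR)$ is at most $C(1+|\sigma(x)|)$. By the Paley--Wiener theorem it equals $\int_0^xV(x,y)\sin2\omega y\,dy$, with $V$ square-integrable on the triangle $0<y<x<1$. Uniqueness of the sine transform now gives
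\[
 \zeta(y)+\int_y^1V(x,y)\zeta(x)\,dx=0 .
\]
This Volterra equation forces $\zeta=0$. Thus $\tau=-h$, and (\ref{shift}) gives $0=\partial_\tau a=-h\,s(1,\cdot)$. Hence $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
By Lemma~\ref{lem:dF} and the inverse function theorem, $\Omega$ is open in $L^2_\RR$, and $F^{-1}$ extends holomorphically to a complex ball about each point of $\Omega$. These extensions agree at real points, and hence on overlaps. They define a holomorphic right inverse $G$ of $F$ on an open set $\mathcal V\subset L^2$ containing $\Omega$. By Theorem~\ref{thm:reg}(ii),(iii), $G$ is continuous from $\mathcal V\cap X$ to $X$. On each complex line in $X$, Cauchy's formula for $G$ holds in $L^2$, and its integral converges in $X$. So $G$ is holomorphic with values in $X$. With Theorem~\ref{thm:reg}(i), this proves the first assertion.

Let $X$ be of type (C). Then $X\subset W^{1,1}$ is compactly embedded in $L^2$. The closure of $K$ in $L^2$ is compact, and it lies in $\Omega$ by Hurwitz's theorem and the gap condition. Let $K_\eta$ be the $\eta$-neighborhood of $K$ in $X$. For small $\eta$, its closure in $L^2$ is a compact subset of $\mathcal V$, so $G(K_\eta)$ is relatively compact in $L^2$. Finitely many polynomials $\sigma_*$ then suffice in (\ref{solve}), taken with $p=t=1$, and that formula shows that $G(K_\eta)$ is bounded in $W^{1,1}$. By $\sigma=F(\sigma)-R(\sigma)$ and Lemma~\ref{lem:R}(b), it is bounded successively in $W^{1,p},\dots,W^{k,p}$ and $X$. Cauchy's estimate gives the Lipschitz bound for points of $K$ less than $\eta/2$ apart, and boundedness gives it for the other pairs.
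\end{proof}

\subsection{Real-analytic potentials}

\begin{proposition}\label{prop:an}
A function $\sigma\in L^2_\RR$ is in $\Can$ if and only if $F(\sigma)$ is.
\end{proposition}

\begin{proof}
In either case $\sigma$ is smooth, by Theorem~\ref{thm:reg}. By (\ref{Fshift}), we may assume that $\sigma=\sigma_q$. Put $\Phi(q)=F(\sigma_q)'=q+\Psi(q)$. If $q$ is analytic, then so is $\Phi(q)$, by Lemma~\ref{lem:R}(d).

Conversely, suppose that $\varphi=\Phi(q)$ is analytic. We work with the elements of $H_\delta$ that are real on $[0,1]$. The map $F$ preserves $\sigma(0)+\sigma(1)$, so Theorem~\ref{thm:analytic} for $X=C^1$ shows that $\Phi$ is injective on $H_0$, with invertible derivative. Choose $B$ such that $\|d\Phi(q_*)^{-1}\|\le B$ on $H_0$ for all $q_*$ in a neighborhood $\mathcal N\subset\{|q_*-q|_0<1\}$ of $q$. By Lemma~\ref{lem:R}(d) and Cauchy's estimates, there is $C\ge1$, independent of $\delta$, such that in $H_\delta$
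\[
 |d\Psi(q_*)g|_\delta+|(d\Psi(q_*)g)'|_\delta\le C|g|_\delta,\qquad\|d^2\Psi(q_*)\|\le C
 \qquad\text{if }|q_*|_\delta\le|q|_0+3 .
\]

Let $q_*\in\mathcal N\cap H_\delta$, with $|q_*|_\delta\le|q|_0+2$ and $\delta\le1/(2C)$. Suppose that $d\Phi(q_*)g=\psi$ in $H_\delta$. Since $|f|_\delta\le|f|_0+\delta|f'|_\delta$ and $|g|_0\le B|\psi|_0$,
\[
 |g|_\delta\le|\psi|_\delta+|d\Psi(q_*)g|_\delta\le(1+CB)|\psi|_\delta+\tfrac12|g|_\delta .
\]
The operator $d\Psi(q_*)$ is compact on $H_\delta$ by the Arzel\`a--Ascoli theorem. So $d\Phi(q_*)$ is invertible there, with inverse bounded by $B_1=2(1+CB)$. Put $\rho=1/(2B_1C)$. The map
\[
 g\mapsto g-d\Phi(q_*)^{-1}\big(\Phi(q_*+g)-\varphi\big)
\]
is then a contraction of the ball $|g|_\delta\le\rho$ into itself, provided that $\varphi\in H_\delta$ and $|\Phi(q_*)-\varphi|_\delta<\rho/(2B_1)$.

The number $\rho/(2B_1)$ does not depend on $q_*$ or $\delta$. Choose a real polynomial $q_*\in\mathcal N$ with $|\Phi(q_*)-\varphi|_0<\rho/(2B_1)$. Both $\varphi$ and $\Phi(q_*)$ are analytic, so all the requirements hold for small $\delta>0$. We obtain $q_1\in H_\delta$ with $\Phi(q_1)=\varphi$, and injectivity gives $q=q_1$.
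\end{proof}

\section{Sharpness and complex potentials}\label{sec:limits}

\subsection{The range of exponents}

Outside (\ref{range}), the asymmetry function has no continuous extension from smooth potentials to $W^{r,p}$.

\begin{proposition}\label{prop:sharp}
Let $1\le p\le\infty$ and $r<\max(-1,\frac1p-\frac32)$. There are real $\sigma_n\in C_c^\infty(0,1)$ such that $\sigma_n\to0$ in $W^{r+1,p}$, and hence $q_n=\sigma_n'\to0$ in $W^{r,p}$, while $a(0;q_n)=a(0;\sigma_n)$ has a nonzero limit.
\end{proposition}

\begin{proof}
Fix a real nonzero $\chi\in C_c^\infty(0,\frac12)$. If $r<-1$, let $\sigma_n=\sqrt2\,\chi(x)\sin nx$ and $dm=\chi^2dx$. Otherwise let $\sigma_n=n^{1/2}\chi(n(x-\frac14))$ and $m=\|\chi\|_2^2\,\delta_{1/4}$; the norm of this $\sigma_n$ in $W^{r+1,p}$ is $O(n^{r+3/2-1/p})$. In both cases $\sigma_n\to0$ in $W^{r+1,p}$ and weakly in $L^2$, and $\sigma_n^2dx\to m$ weakly as measures.

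Let $u_n$ solve (\ref{system}) for $\sigma_n$, with $\lambda=0$ and fixed initial values. By Gronwall's inequality, $u_n$ is bounded in $W^{1,2}$ and $u_n^{[1]}$ is bounded in $W^{1,1}$. Along a subsequence, $u_n\to u$ uniformly and $u_n^{[1]}\to w$ pointwise and boundedly. In the integrated form of (\ref{system}), the terms linear in $\sigma_n$ tend to zero. So $u'=w$ and $w(x)=w(0)-\int_0^xu\,dm$ for $x\ne\frac14$. This is the equation with potential $-m$, whose solution is unique. Hence
\[
 a(0;\sigma_n)\to a(0;-m)=-\tfrac12\int(1-2x)\,dm+O(\|m\|^2),
\]
where $-m$ is the potential in (\ref{aq}). The limit is nonzero once $\chi$ is replaced by a small multiple of itself.
\end{proof}

\subsection{Complex potentials}

Theorem~\ref{thm:main} is false for complex potentials, in both existence and uniqueness. Existence survives, however, for every self-adjoint spectrum. The use of norming constants in a half-plane in the proof is borrowed from Sansuc and Tkachenko \cite{ST} and Makin \cite{Mak}. Here the boundary of the half-plane is allowed, and this is what permits the spectrum to be prescribed.

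\begin{theorem}\label{thm:complex}
Let $X$ be an admissible space or $C^\infty$.
\begin{itemize}
\item[(a)] Let $(\mu_n)$ be the Dirichlet spectrum of an element of $X_\RR$. For every complex $f\in X$, there is a $\sigma\in X$ with simple Dirichlet spectrum $(\mu_n)$ and asymmetry function $a_f$.
\item[(b)] For each such spectrum and each $N$, there is a balanced polynomial $f$ for which there are at least $2^N$ such $\sigma$.
\item[(c)] There are a complex analytic potential and a balanced polynomial $f$ such that no $\sigma\in L^2$ has the Dirichlet spectrum of the former, with multiplicities, and the asymmetry function $a_f$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:main}, we can change the odd part of $f$ so that $f_\od\in X\cap\Omega$ and $s_f$ has roots $\mu_n$. Let $\sigma_0$ be the real solution of $F(\sigma_0)=f_\od$. Its asymmetry function vanishes, so $s^{[1]}(1,\mu_n;\sigma_0)=(-1)^n$. Let $\phi_n=s(\cdot,\mu_n;\sigma_0)/l_n$ be its orthonormal eigenfunctions. They are uniformly bounded by (\ref{growth}). By (\ref{square}), the Plancherel--P\'olya inequality and the asymptotics of $\mu_n$ and $l_n$, we have $\sum\|\phi_n-\sqrt2\sin\pi nx\|_2^2<\infty$. Therefore
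\begin{equation}\label{phin}
 \sum_n\|\phi_n^2-1+\cos2\pi nx\|_2^2<\infty .
\end{equation}

The two roots of
\begin{equation}\label{wn}
 w-w^{-1}=2(-1)^{n+1}a_f(\mu_n)
\end{equation}
have product $-1$. Choose a root $w_n$ with $\Re w_n\ge0$. By Lemma~\ref{lem:roots}(a), the sequence $z_n=w_n-1$ is in $\ell^2$. On $\ell^2$, put
\[
 Z=\operatorname{diag}(z_n),\qquad P(x)=\Big(\int_x^1\phi_i\phi_j\Big)_{i,j},\qquad\Theta(x)=I+ZP(x).
\]
Thus $P(x)$ is the orthogonal projection onto $L^2(x,1)$, written in the basis $(\phi_n)$. Since $Z$ is compact, $\Theta$ is norm continuous in $x$, and $\Theta(x)$ is invertible if it is injective.

We claim that it is injective. This is clear for $\Theta(0)=\operatorname{diag}(w_n)$. Suppose that $x>0$ and $\Theta(x)\xi=0$, and let $\eta=P(x)\xi$. Then $\eta+P(x)Z\eta=0$, and pairing with $\eta$ gives $\sum w_n|\eta_n|^2=0$. Taking real parts shows that $\eta_n=0$ for all large $n$. So $\sum\eta_n\phi_n$ is a finite sum that vanishes on $(0,x)$. Nonzero solutions with distinct eigenvalues are linearly independent on every interval. Hence $\eta=0$ and $\xi=-Z\eta=0$.

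Define $Z_N$ and $\Theta_N$ by replacing $w_n$ with $1$ for $n>N$. The same argument applies to them, and $\Theta_N^{-1}\to\Theta^{-1}$ uniformly on $[0,1]$. Set
\[
 \sigma_N=\sigma_0-2\,(\det\Theta_N)'/\det\Theta_N .
\]
The explicit formula of P\"oschel and Trubowitz \cite[Ch.~5]{PT} states that, if $\sigma_0'\in L^2_\RR$ and $w_1,\dots,w_N>0$, then
\begin{equation}\label{PTformula}
 s(1,\cdot\,;\sigma_N)=s(1,\cdot\,;\sigma_0),\qquad
 s^{[1]}(1,\mu_n;\sigma_N)=w_n\,s^{[1]}(1,\mu_n;\sigma_0)\quad(n\le N).
\end{equation}
Each $\mu_n$ and each $\phi_n\in C^0$ depends continuously on $\sigma_0\in L^2_\RR$, so (\ref{PTformula}) holds for all $\sigma_0\in L^2_\RR$. As a function of $(w_1,\dots,w_N)$, $\sigma_N\in L^2$ is continuous on the set where $\Re w_n\ge0$ and $w_n\ne0$, and holomorphic in its interior. So (\ref{PTformula}) holds on that whole set.

With $\phi=(\phi_n)$, we have $P'=-\phi\phi^t$ entrywise, and $\Theta_N^{-1}=I-Z_NP\Theta_N^{-1}$. Therefore
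\[
 \sigma_N-2\sum_{n\le N}z_n=\sigma_0+2\sum_{n\le N}z_n(\phi_n^2-1)-2\,(Z_N\phi)^tP\,\Theta_N^{-1}Z_N\phi .
\]
The sum on the right converges in $L^2$ by (\ref{phin}). The last term converges uniformly, since $Z_N\phi(x)\to Z\phi(x)$ in $\ell^2$ uniformly in $x$. The identities (\ref{PTformula}) are unaffected by additive constants. So the limit $\sigma$ satisfies $s(1,\cdot\,;\sigma)=s_f$ and $s^{[1]}(1,\mu_n;\sigma)=(-1)^nw_n$ for all $n$. By (\ref{atmu}) and (\ref{wn}), $a(\mu_n;\sigma)=a_f(\mu_n)$. By Lemma~\ref{lem:roots}(b) and (\ref{shift}), adding a constant to $\sigma$ gives $F(\sigma)=f$. Theorem~\ref{thm:reg}(ii) then shows that $\sigma\in X$.

(b) The functionals $f\mapsto a_f(\mu_n)$ are linearly independent, and balanced polynomials are dense in $L^2$. So we can make the right side of (\ref{wn}) equal to $5i/2$ for $n\le N$. Both roots, $2i$ and $i/2$, are then permitted in (a), and different choices give different values of $s^{[1]}(1,\mu_n)$.

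(c) Let $2t$ be a positive zero of the Bessel function $\mathrm J_1$. The function $u=e^{it\cos\pi x}\sin\pi x$ is a Dirichlet eigenfunction, with eigenvalue $0$, of
\[
 q=-\pi^2\big(1+3it\cos\pi x+t^2\sin^2\pi x\big).
\]
Since $\int_0^1u^2=\mathrm J_1(2t)/(2t)=0$, equation (\ref{atmu}) shows that $0$ is a multiple root of $s(1,\cdot)$. Choose a balanced polynomial $f$ with $a_f(0)=i$ and $\dot a_f(0)\ne0$. Every $\sigma$ satisfies, at $x=1$,
\[
 \tfrac14\big(c+s^{[1]}\big)^2=1+a^2+s\,c^{[1]} .
\]
With the prescribed data, the right side would have a simple root at $\lambda=0$. This is impossible for the square of an entire function.
\end{proof}

By Lemma~\ref{lem:R}(c), the solutions in (b) are balanced, so (b) and (c) also apply to the classical function (\ref{aq}). We have not determined which asymmetry functions occur with a general non-self-adjoint Dirichlet spectrum.

\end{document}
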